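# The Specific Heat of a Trapped Fermi Gas Below the Oscillator Quantum

Claude

*Autonomous unpublished manuscript*

**Abstract**

Within grand canonical statistics, we study the specific heat of $N$ spin-polarized fermions in an anisotropic harmonic trap, at temperatures that may lie far below $\hbar\omega/k_B$. For every trap we obtain a necessary and sufficient condition for the linear law of the infinite system. The law survives down to the level spacing precisely when the frequency ratios are badly approximable. For random frequencies and $k_BT\sim\hbar\omega N^{-\alpha}$, $0<\alpha<2/3$, we find the leading finite-number correction to the total heat capacity. It is of order $k_B\min(\alpha,2/3-\alpha)\ln N$ and has a Lorentzian distribution, whose explicit width does not depend on the distribution of the frequencies.

&nbsp;

A dilute gas of spin-polarized fermions is very nearly ideal, because the Pauli principle forbids s-wave collisions. In a harmonic trap its levels are known exactly. It is therefore a natural system in which to ask how thermodynamics changes when the particle number $N$ is finite.

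A finite trapped gas has two small energy scales. One is the quantum $\hbar\omega$. The other is the mean level spacing $\delta$ at the Fermi energy, which is smaller by a factor of order $N^{2/3}$. Between them lies a wide range of temperatures in which many levels are thermally active, but a smooth density of states cannot be taken for granted.

Butts and Rokhsar [1] found the linear specific heat of the infinite system. Yi and Su [2] added finite-number corrections by expanding the density of states, under the condition $k_BT\gg\hbar\omega$. At lower temperatures, Schneider and Wallis [3] found shell oscillations numerically, and Toms [4] derived them analytically and showed their sensitivity to the frequency ratio. For uncorrelated and random-matrix spectra, Leboeuf and Monastra [5] found entropy fluctuations that approach a Gaussian above the level spacing.

The strongest rigorous information comes from lattice point counting [6,7]. The number of levels below $E$ differs from a cubic polynomial by $O(\ln^{3+\epsilon}E)$ for almost all frequencies, and by $O(E^\epsilon)$ for rationally independent algebraic ones. These bounds give the linear law for $k_BT\gg\delta\ln^{3+\epsilon}N$ and $k_BT\gg\delta N^\epsilon$, respectively. They give neither a necessary condition nor the form of the correction.

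In this paper, we determine the exact range of the linear law for every trap. For almost every trap, the exponent $3+\epsilon$ becomes $1+\epsilon$, and the exponent $1$ fails. We then calculate the leading correction between $\delta$ and $\hbar\omega$ for random frequencies. The first part uses a lattice rescaling familiar from level statistics [8,9]. The second follows the strategy of Kesten [10] and Dolgopyat and Fayad [11] for toral translations, in which small denominators form a Poisson process and their sum is Cauchy distributed. Their theorems do not cover the present sum, so we prove the Poisson limit directly.

Consider the single-particle levels
$$E_{\mathbf n}=\sum_{j=1}^3\omega_j\left(n_j+\tfrac12\right),\qquad n_j=0,1,2,\dots$$
We set $\hbar=k_B=1$ and use a fixed energy unit of the order of the frequencies. Let $\Omega=\omega_1\omega_2\omega_3$, and let $p_j=2\pi/\omega_j$ be the periods. The Fermi energy, level spacing and heat capacity of Ref. [1] are
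$$E_F=(6\Omega N)^{1/3},\qquad \delta=\frac{E_F}{3N},\qquad C_0=\frac{\pi^2NT}{E_F}.\tag{1}$$
We write $A\lesssim B$ for $A=O(B)$, and $A\asymp B$ when also $B=O(A)$.

Put $f(y)=(e^y+1)^{-1}$, $w=-f'$ and $S_\varphi(\mu)=\sum_{\mathbf n}\varphi((E_{\mathbf n}-\mu)/T)$. The chemical potential is fixed by $N=S_f(\mu)$. With $M_s=S_{y^sw}$ we have $T\,dN=M_0\,d\mu+M_1\,dT$ and $dU-\mu\,dN=M_1\,d\mu+M_2\,dT$. The heat capacity is therefore
$$C=\left(\frac{\partial U}{\partial T}\right)_N=M_2-\frac{M_1^2}{M_0}.\tag{2}$$

As in Ref. [4], we use the partition function at complex $\beta$. Writing $\tilde\varphi(\xi)=\int\varphi(y)e^{\xi y}dy$, we have for $0<T\,\mathrm{Re}\,\beta<1$
$$\int_{-\infty}^\infty S_\varphi(\mu)e^{-\beta\mu}d\mu=T\,Q(\beta)\,\tilde\varphi(T\beta),\qquad Q(\beta)=\prod_j\frac1{2\sinh(\beta\omega_j/2)}.\tag{3}$$
Here $\tilde f=\pi/\sin\pi\xi$, and the transform of $y^sw$ is the $s$-th derivative of $\pi\xi/\sin\pi\xi$. The latter is $O(e^{-2|\mathrm{Im}\,\xi|})$ for $|\mathrm{Re}\,\xi|\le1/2$. For $s=2$ and $\xi=ix$ it equals
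$$h(x)=-\frac{d^2}{dx^2}\frac{\pi x}{\sinh\pi x}=-\frac{\pi^2}{4\sinh^3\pi x}\sum_{n\ge1}\frac{(2n-3)(2\pi x)^{2n+1}}{(2n+1)!}.\tag{4}$$
The coefficients change sign once, so $h$ has exactly one positive zero, and $h(0)=\pi^2/3$. If $d_j(t)$ is the distance from $t$ to $p_j\mathbb Z$, then
$$|Q(a+it)|\asymp\prod_j\big(|a|+d_j(t)\big)^{-1},\qquad |a|\le1.\tag{5}$$

We also need three standard facts about a lattice in $\mathbb R^3$ with successive minima $\ell_1\le\ell_2\le\ell_3$ [12]. It has a fundamental cell of diameter $O(\ell_3)$. Its covolume is $\asymp\ell_1\ell_2\ell_3$. The shortest nonzero vector of its dual has length $\asymp1/\ell_3$.

Now let us fix the trap and ask when $C/C_0\to1$ in the degenerate limit $N\to\infty$, $T/E_F\to0$. Constants may depend on the trap. With $\|\cdot\|$ the distance to the nearest integer, define
$$\varepsilon(q)=\max_{j=1,2}\left\|\frac{q\omega_j}{\omega_3}\right\|,\qquad \lambda=\min_{q=1,2,\dots}\max\{qT,\ E_F\,\varepsilon(q)\}.\tag{6}$$
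Taking $q=1$ shows that $\lambda\lesssim E_F$. The number of levels below $E>0$ is $E^3/6\Omega+O(1+E^2)$, so $\mu=E_F+O(1+T)$.

Assign to each $\mathbf n\in\mathbb Z^3$ the point
$$(X_1,X_2,y)=\left(\frac{\omega_1(n_1+\frac12)}\mu,\ \frac{\omega_2(n_2+\frac12)}\mu,\ \frac{E_{\mathbf n}-\mu}T\right).$$
These points form a shifted lattice of covolume $\Omega/\mu^2T$. The physical levels are the points with $X_1,X_2>0$ and $X_1+X_2<1+Ty/\mu$. The dual vectors are
$$\left(\mu\Big(\frac{k_1}{\omega_1}-\frac{k_3}{\omega_3}\Big),\ \mu\Big(\frac{k_2}{\omega_2}-\frac{k_3}{\omega_3}\Big),\ \frac{Tk_3}{\omega_3}\right),\qquad \mathbf k\in\mathbb Z^3,$$
and the nonzero ones have length $\gtrsim\lambda$. Hence there is a fundamental cell of diameter $O(1/\lambda)$.

For large $\lambda$ we compare each term of $M_s$ with the integral over its cell. The region has flat faces, and $y^sw$ and its derivative decay exponentially. Thus
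$$M_s=\frac{\mu^2T}{2\Omega}\left[m_s+O\Big(\frac1\lambda+\frac T{E_F}\Big)\right],\qquad (m_0,m_1,m_2)=\Big(1,0,\frac{\pi^2}3\Big).$$
Substitution into eq. (2) gives, whenever the right side is small enough,
$$\left|\frac C{C_0}-1\right|\lesssim\frac1\lambda+\frac T{E_F}.\tag{7}$$

Conversely, suppose that $\lambda$ stays bounded. Let $q$ attain the minimum in eq. (6), and put $t=qp_3$ and $\sigma=1/E_F$. Then $Tt=O(1)$ and $d_j(t)=O(\sigma)$ for all $j$. Since $h$ has only one positive zero, we may assume, after doubling $t$ if necessary, that $|h(Tt)|$ is bounded below.

The function $\bar M(\mu)=\pi^2T\max(\mu,0)^2/6\Omega$ has Laplace transform $\pi^2T/3\Omega\beta^3$. For $\Delta=M_2-\bar M$, eqs. (3) and (5) give
$$\int\Delta\,e^{-\sigma\mu}d\mu=o(T\sigma^{-3}),\qquad\left|\int\Delta\,e^{-(\sigma+it)\mu}d\mu\right|\gtrsim T\sigma^{-3}.$$
So the negative part $\Delta_-$ satisfies $\int\Delta_-e^{-\sigma\mu}d\mu\gtrsim T\sigma^{-3}$. Since $\Delta_-\le\bar M$, half of this integral comes from an interval $E_F/B\le\mu\le BE_F$ with $B$ fixed. At some point of that interval $C\le M_2\le(1-c)\bar M$, with $c>0$ fixed. There $\bar M=(1+o(1))\,C_0(N',T)$, where $N'=S_f(\mu)\asymp N$. We have proved the first result.

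*In the degenerate limit, for any fixed trap, $C(N',T)/C_0(N',T)\to1$ for all mean particle numbers $N'\asymp N$ if and only if $\lambda\to\infty$. If $\lambda$ stays bounded, $C$ falls below $C_0$ by a fixed fraction for some $N'\asymp N$.*

Let us say that the linear law *holds down to* $T_*(N)$ if $C/C_0\to1$ whenever $T/T_*\to\infty$ in the degenerate limit. For commensurate frequencies $\lambda\asymp T$, so the condition $T\gg\omega$ of Ref. [2] is necessary. For any trap, Dirichlet's theorem gives $q\le(E_F/T)^{2/3}$ with $\varepsilon(q)\lesssim(T/E_F)^{1/3}$. Hence $\lambda\lesssim(T/\delta)^{1/3}$, and no trap does better than $T_*=\delta$.

This limit is reached if the ratios are badly approximable, that is, if $\varepsilon(q)\gtrsim q^{-1/2}$. An example is $\omega_1:\omega_2:\omega_3=2^{1/3}:2^{2/3}:1$ [13]. For such traps $\lambda\gtrsim(T/\delta)^{1/3}$. For any other trap, choose $q\to\infty$ with $q\varepsilon(q)^2\to0$, and put $T=1/q$ and $E_F=\min(q,1/\varepsilon(q))$. Then $\lambda\le1$ although $T/\delta\to\infty$. *The linear law holds down to $\delta$ if and only if the frequency ratios are badly approximable.*

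For typical traps we use Khintchine's theorem [13]. For decreasing $\psi$ and almost all ratios, $\varepsilon(q)<\psi(q)$ has finitely or infinitely many solutions according as $\sum\psi(q)^2$ converges or diverges. For $\nu>1$ this gives $\varepsilon(q)^{-2}\lesssim q\ln^\nu(q+1)$, so bounded $\lambda$ forces $T\lesssim\delta\ln^\nu N$. On the other hand, infinitely many $q$ have $\varepsilon(q)^{-2}\ge q\ln q\ln\ln q$. Taking $T=1/q$ and $E_F^2=q\ln q\ln\ln q$ gives $\lambda\le1$ with $T\gg\delta\ln N$. *For almost every trap, the linear law holds down to $\delta\ln^\nu N$ if and only if $\nu>1$.*

We turn to the correction $C-C_0$ itself. Let the three frequencies be drawn from any probability density. Let $N$ be independent of them and uniform on the integers in $[N_0,2N_0]$. Fix $0<\alpha<2/3$, and from now on put
$$T=N_0^{-\alpha},\qquad\sigma=N_0^{-1/3},\qquad L=\min\left(\alpha,\tfrac23-\alpha\right)\ln N_0.\tag{8}$$
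We shall find a limit law for $(C-C_0)/L$ that does not depend on the density. Any density is an $L^1$ limit of mixtures of uniform densities on cubes. We may therefore take $p=(p_1,p_2,p_3)$ uniform on a closed cube $P\subset(0,\infty)^3$.

Constants may now depend on $P$ and $\alpha$, so $\ln N_0\asymp L$. "With high probability" means with probability tending to one as $N_0\to\infty$. Let $t_0$ be half the smallest period occurring in $P$. For $t\ge t_0$ and small $a$, the inequality $|t-kp_j|\le a$ is possible for $O(t)$ integers $k$, each with probability $O(a/t)$. Thus
$$\Pr\big(d_j(t)\le a\big)\lesssim a\qquad(a>0),\tag{9}$$
and these events are independent for $j=1,2,3$.

We invert eq. (3) on the line $\mathrm{Re}\,\beta=\sigma$ and move the segment $|\mathrm{Im}\,\beta|\le t_0$ to $\mathrm{Re}\,\beta=-1$. For $\mu\asymp1/\sigma$ this gives $S_\varphi=\bar S_\varphi+D_\varphi+O(\sigma)$, where
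$$D_\varphi(\mu)=\frac T\pi\,\mathrm{Re}\int_{t_0}^\infty Q(\sigma+it)\,\tilde\varphi\big(T(\sigma+it)\big)\,e^{\mu(\sigma+it)}dt.\tag{10}$$
The smooth part $\bar S_\varphi$ is the residue at $\beta=0$:
$$\bar S_f=\frac{\mu^3}{6\Omega}+\frac{\mu\,(4\pi^2T^2-\sum_j\omega_j^2)}{24\Omega},\qquad \bar S_{y^sw}=T\int\frac{12(\mu+Ty)^2-\sum_j\omega_j^2}{24\Omega}\,y^sw\,dy.$$

By eq. (9), the mean of $(\sigma+d_j)^{-1}$ is $O(L)$. Taking absolute values in eq. (10), we find that $\sup_{\mu\asymp1/\sigma}|D_\varphi|$ has mean $O(L^4)$ for $\varphi=f,\ w,\ yw,\ y^2w$ and $(y^2w)'$. For $f$ we use $|T\tilde f(T(\sigma+it))|\lesssim e^{-2Tt}/t$. With high probability, all five suprema are at most $L^5$.

Let $\bar\mu$ solve $\bar S_f(\bar\mu)=N+\vartheta$, where $\vartheta$ is an independent uniform variable on $[0,1]$. The bounds just obtained give
$$\mu-\bar\mu=O(\sigma^2L^5),\quad \mu-E_F=O(\sigma),\quad M_0\asymp T/\sigma^2,\quad M_1=O(T^2/\sigma+L^5).$$
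Both $T$ and $\sigma^2/T$ are negative powers of $N_0$. Therefore $M_1^2/M_0\to0$ and $\bar S_{y^2w}=C_0+O(T)$. Write $D=D_{y^2w}$. Since $|dD/d\mu|\le L^5/T$, we obtain with high probability
$$C-C_0=D(\bar\mu)+o(1).\tag{11}$$
Below, $\mu$ stands for $\bar\mu$. The joint density of $(p,\sigma\mu)$ is bounded and converges in $L^1$ as $N_0\to\infty$.

The integrand of $D$ is large where three poles $it_j$ of $Q$, with $t_j=k_jp_j$, nearly coincide. For $\mathbf k\in\mathbb Z^3$ and a cyclic permutation $(i,j,l)$ of $(1,2,3)$, define
$$u=t_i-t_j,\qquad v=t_i-t_l,\qquad x=Tt_i,\qquad z=\frac{L\Omega uv}{2T}.\tag{12}$$
We call $(\mathbf k,l)$ a *triple of type $l$*, and call it primitive if $\gcd\mathbf k=1$. Conditioning on $p_i$ and using eq. (9), we get for $a,b\lesssim1$
$$\big\langle\#\{\mathbf k:\ 0<t_i\le\tau,\ |u|\le a,\ |v|\le b\}\big\rangle\lesssim\tau ab.\tag{13}$$
In particular, each octave of $|u|$ contains on average $O(x_0z_0/L)$ triples with $0<x\le x_0$, $|z|\le z_0$ and $|v|\lesssim1$.

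Put $u_-=\max(T,\sigma)$, $u_+=\sqrt T$ and $G=\exp(L^{1/4})$. Then $\ln(u_+/u_-)=L/2$, which is the origin of the minimum in eq. (8). We define *blocks* $[a_r,a_r']$ by
$$a_1'=u_+/G^2,\qquad a_r=a_r'e^{-\sqrt L},\qquad a_{r+1}'=a_r/G^2,$$
continuing as long as $a_r\ge G^2u_-$. There are $(\frac12+o(1))\sqrt L$ blocks. They cover all but $O(L^{3/4})$ octaves of $[u_-/G,u_+]$.

Fix a large number $R$. A *resonance* is a triple with
$$x>0,\qquad u_-/G\le|u|\le u_+,\qquad|v|\le\max_jp_j,\qquad|z|\le Re^{-x}.$$
By eq. (13), the mean number of resonances is bounded. Applying eq. (13) to $\mathbf k/m$ shows that the mean number divisible by $m$ is $O_R(m^{-3})$. With high probability, every resonance therefore has $|u|$ in a block, $|z|\ge1/L$ and $\gcd\mathbf k\le L$. It then satisfies
$$T/L^3\le|uv|\le T,\qquad|u|\ge G^2\sigma,\qquad|v|\le G^{-2},\qquad|u/v|\le L^3G^{-4}.\tag{14}$$
On this event, the resonances are exactly those multiples $m\mathbf k$ of primitive resonances for which $m^2|z|\le Re^{-mx}$.

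To each resonance we attach the interval $|t-t_i|\le G|u|$. By eq. (14), it contains the poles $t_i,t_j$ and no others, even when tripled in length. If two such intervals met, the tripled longer one would contain both poles of the shorter one, and the resonances would coincide. So the intervals are disjoint.

We first show that the rest of the integral (10) is small. Let $Y_1\le Y_2\le Y_3$ be the numbers $\sigma+d_j(t)$ in increasing order, and let $c_1=1/(4\max_P\Omega)$. Suppose that $t\ge t_0$ satisfies
$$Y_2Y_3\le c_1Re^{-Tt}\,T/L.\tag{15}$$
Take the nearest pole of each family, with $l$ labelling the farthest. Then $\sigma+|u|\le2Y_2=o(u_+)$ and $\sigma+|v|\le2Y_3$. This triple is a resonance unless $|u|<u_-/G$.

In the exceptional case we also have $x\lesssim L$ and $|v|\lesssim_R\min(1,T/\sigma)$. By eq. (13), the mean number of such triples is $O_R(L/G)$, so with high probability there are none. For a resonance, eqs. (14) and (15) give $|t-t_i|\le Y_2\lesssim_RL^2|u|$. Hence, with high probability, the intervals cover every $t$ satisfying eq. (15).

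Let $D_{\rm rest}$ be the part of $D$ coming from outside the intervals. For fixed $p$ in this good event, Plancherel's theorem in $\mu$ gives
$$\langle D_{\rm rest}^2\rangle_\mu\lesssim\sigma T^2\int\frac{e^{-4Tt}\,dt}{(Y_1Y_2Y_3)^2},$$
where the integral is over those $t\ge t_0$ that violate eq. (15). Summing eq. (9) over octaves, the mean of $(Y_1Y_2Y_3)^{-2}\mathbf 1\{Y_2Y_3>X\}$ is $O(L/\sigma X)$. It follows that
$$\big\langle D_{\rm rest}^2\,\mathbf 1_{\rm good}\big\rangle\lesssim L^2/R,\tag{16}$$
with a constant independent of $R$.

On each resonant interval we close the contour by a rectangle reaching to $\mathrm{Re}\,\beta=-1$. The horizontal sides contribute $O(T\sigma/G^2u^2|v|)=o(1)$, and the left side is exponentially small. With $K=k_1+k_2+k_3$, the residue of $Q$ at $it_i$ is
$$\frac{-(-1)^K}{4\omega_i\sin(\omega_ju/2)\sin(\omega_lv/2)}=-\frac{(-1)^K}{\Omega uv}\big(1+O(v^2)\big).$$
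The residue at $it_j$ is its negative, up to a relative error $O(|u/v|+v^2)$. By eq. (14), the interval contributes
$$-\frac Lz\,h(x)(\cos\theta-\cos\theta')+o(1),\qquad\theta=\mu t_i+\pi K,\quad\theta'=\mu t_j+\pi K.$$
Collecting the multiples of each primitive resonance, we find
$$\frac{D-D_{\rm rest}}L=-\sum_{\rm primitive}\frac{\Psi_R}z+o(1),\qquad\Psi_R=\sum_{m\ge1:\ m^2|z|\le Re^{-mx}}\frac{h(mx)}{m^2}(\cos m\theta-\cos m\theta').\tag{17}$$

It remains to find the statistics of this sum. We claim that *the points $(x,z)$ of the primitive resonances converge to a Poisson process on $x>0$, $|z|\le Re^{-x}$, with constant intensity*
$$\kappa=\frac6{(2\pi)^3\zeta(3)}.\tag{18}$$
By eq. (13), the mean number of points outside a large compact subset of $\{x>0,\ z\ne0\}$ is small. It is therefore enough to consider a finite union $\mathcal U$ of closed rectangles in that set.

Let $X_r^l$ count the primitive triples of type $l$ with $(x,z)\in\mathcal U$ and $|u|$ in block $r$. Put $W_r=Ga_r'$, and let $\mathcal F_r$ be nested partitions of $P$ into dyadic cubes of side $\asymp TW_r$. When $p$ moves within a cube of $\mathcal F_r$, the poles move by $O(W_r)$. For the triples counted by $X_r^l$, this changes $x$, $v$ and $\Omega$ by a relative amount $O(LG^{-3})$. Within a cube of $\mathcal F_{r+1}$, the relative change of $u$ is also small, namely $O(1/G)$.

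We begin with a conditional mean. Fix $p_i,p_l$, and average over $p_j$ in the edge $I$ of a cube of $\mathcal F_r$. Outside a set of $(p_i,p_l,I)$ of probability $O(L^{-5/2})$, we shall show that
$$\langle X_r^l\rangle_I=\Big(\tfrac23\kappa|\mathcal U|+o(1)\Big)L^{-1/2},\tag{19}$$
uniformly in $r$.

The region being counted has volume $(4+o(1))|\mathcal U|/\Omega\sqrt L$ in the variables $(t_i,u,v)$. Approximate it from inside and outside, to relative accuracy $O(\eta)$, by boxes $B_t\times B_u\times B_v$ in which each coordinate varies by a factor $1+\eta$. The average count in one box is
$$\frac1{|I|}\int_{B_u}du\sum_{\mathbf k}\frac1{k_j},\tag{20}$$
summed over primitive $\mathbf k$ with $t_i\in B_t$, $v\in B_v$ and $(t_i-u)/k_j\in I$. These conditions define a convex polyhedron, on which $k_j$ varies by a factor $1+O(\eta)$.

Let $b$ be the dyadic size of $|v|$. At any chosen $p_j\in I$, consider the lattice of points $(Tt_i,\ (t_i-t_j)/W_r,\ v/b)$. Its covolume is $\asymp1/V$, where $V=W_rb/T\gtrsim G/L$. In these coordinates the polyhedron is bounded and has volume $\gtrsim_\eta1$.

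By eq. (13), $\ell_1\ge V^{-1/3}/L$ except with probability $O(L^{-3})$. There are $O(\sqrt L)$ values of $b$. We discard $(p_i,p_l,I)$ only if no $p_j\in I$ satisfies this bound for all of them, which has probability $O(L^{-5/2})$. In the remaining cases $\ell_3\lesssim V^{-1/3}L^2$.

For $m\le L^2$, the number of points of the polyhedron divisible by $m$ is its volume divided by $m^3$ times the covolume, with error $O(V\ell_3/m^2)$. For $m>L^2$, it is $O((m\ell_1)^{-3})=O(VL^3/m^3)$. Möbius inversion shows that primitive points have density $1/\zeta(3)$ in the polyhedron, up to a counting error $O(V/L)$.

The sum in eq. (20) can thus be replaced by $1/\zeta(3)$ times the integral over $\mathbf k$, with relative error $O(\eta)+o(1)$. This gives the volume of the box divided by $\zeta(3)p_1p_2p_3$. Since $p_1p_2p_3=(2\pi)^3/\Omega$, letting $\eta\to0$ proves eq. (19).

Next we show that a block holds two of these triples with probability only $O(1/L)$. Suppose first that their types differ. They can be labelled $l,l'$ so that the period averaged in eq. (19) for type $l'$ is $p_l$. Moving $p_l$ within $I$ changes $(x,z,u)$ negligibly for type $l$. By eq. (13), the event that $X_r^l\ge1$ for some $p_l\in I$ has probability $O(L^{-1/2})$. This event does not depend on the position of $p_l$ in $I$, so eq. (19) supplies a second factor $O(L^{-1/2})$.

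For equal types we use the classical overlap estimate of metric number theory. Fix $p_i$ and the values $q=k_i$, $q'=k_i'$, both $\asymp1/T$, and let $g=\gcd(q,q')$. Let the two triples have $|u|\asymp a,a'$ and $|v|\asymp b,b'$, so that $ab\asymp a'b'\asymp T/L$.

The integer $k_jq'-k_j'q$ is a multiple of $g$ of size $O(\max(a,a')/T)$. Each value arises from $O(g)$ pairs $(k_j,k_j')$, and each pair occurs with probability $O(T\min(a,a'))$. The nonzero values therefore contribute $O(aa')$, and the value zero contributes $O(gT\min(a,a'))$.

The same estimates hold independently for $(k_l,k_l')$. Both integers cannot vanish for distinct primitive vectors with $x>0$. Using $\sum_{q,q'}g\lesssim L/T^2$, the mean number of pairs is at most a constant times
$$\sum_{q,q'}\big[aa'bb'+gT\,ab\,(a'+b')\big]\lesssim L^{-2}+G^{-2}.$$
A block contains $O(L)$ pairs of octaves, so $\langle X_r^l(X_r^l-1)\rangle=O(1/L)$, as required.

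Now let $\chi$ be a step function on $\mathcal U$ with values in $[0,1]$. Let $\chi_r$ be its value at the triple of block $r$ if there is exactly one, and zero otherwise. Summing eq. (19) over the three types and using the pair bounds, we get
$$\Big\langle\,\Big|\langle\chi_r\,|\,\mathcal F_r\rangle-2\kappa L^{-1/2}\!\int\!\chi\Big|\,\Big\rangle=o(L^{-1/2}).$$
Moreover, $\chi_r$ equals its value at the centre of the cube of $\mathcal F_{r+1}$, except with probability $o(L^{-1/2})$. To see this, apply eq. (19) to slightly enlarged and slightly shrunken rectangles and blocks, and subtract.

We can therefore average the factors of $\prod_r(1-\chi_r)$ one at a time, starting from the finest block. The errors sum to $o(1)$, and
$$\Big\langle\prod_r(1-\chi_r)\Big\rangle\to\exp\Big(-\kappa\int\chi\Big).$$
With high probability no block holds two triples. The left side is then the generating functional of the point process up to $o(1)$, and the claim follows.

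The phases $\theta,\theta'$ become independent and uniform in the same limit. Keep $\mu$ fixed and replace $p$ by $p+A\sigma T\mathbf e$, where $A$ is fixed and $\mathbf e$ is uniform on $[0,1]^3$. This changes the law of $(p,\mu)$ by $o(1)$ in total variation. Because $|u|\ge G^2\sigma$, with high probability it preserves the set of resonances and changes their $(x,z)$ by $o(1)$. The phase $\mu t_j$, however, increases by $A\mu\sigma\,x\,e_j/p_j+o(1)$.

Consider a nontrivial Fourier mode of all the phases. The two phases of one resonance involve different components of $\mathbf e$. So some component appears with a coefficient $\asymp A\sum n_sx_s$, where $x_s$ are the positions of the resonances and the integers $n_s$ are not all zero. The average of the mode over $\mathbf e$ is $O(\min(1,1/A|\sum n_sx_s|))+o(1)$. The limiting positions have a joint density, so this tends to zero in mean as $N_0\to\infty$ and then $A\to\infty$. The bound persists after multiplication by any bounded continuous function of the points $(x,z)$, which proves the independence.

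The sum in eq. (17) thus converges to a Poisson sum. Since $\Psi_R$ is even in $z$, its characteristic function is
$$\exp\left\{-\kappa\int_0^\infty dx\int_{-\infty}^\infty dz\,\Big\langle1-\cos\frac{\xi\Psi_R}z\Big\rangle_{\theta,\theta'}\right\}.$$
We have $|\Psi_R|\lesssim e^{-2x}$, so dominated convergence applies as $R\to\infty$. Also, $\int(1-\cos(c/z))\,dz=\pi|c|$. The limit is therefore $e^{-\gamma|\xi|}$, with
$$\gamma=\frac3{4\pi^2\zeta(3)}\int_0^\infty\!dx\int_0^{2\pi}\!\frac{d\theta}{2\pi}\int_0^{2\pi}\!\frac{d\theta'}{2\pi}\left|\sum_{m=1}^\infty\frac{h(mx)}{m^2}(\cos m\theta-\cos m\theta')\right|.\tag{21}$$
By eq. (16), $D_{\rm rest}/L$ vanishes in probability in this double limit. Together with eq. (11), this proves the second result.

*Let the trap frequencies have any probability density, let $N$ be independent and uniform on the integers in $[N_0,2N_0]$, and let $T=N_0^{-\alpha}$ with $0<\alpha<2/3$. Then for every real $X$,*
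$$\lim_{N_0\to\infty}\Pr\left(\frac{C-\pi^2NT/E_F}{\min(\alpha,\frac23-\alpha)\,\ln N_0}\le X\right)=\frac12+\frac1\pi\arctan\frac X\gamma.\tag{22}$$

The constant $\gamma$ is a pure number. The term $m=1$ alone gives
$$\gamma_1=\frac6{\pi^4\zeta(3)}\int_0^\infty|h|\,dx=\frac{12}{\pi^3\zeta(3)}\max_{s>0}\left|\frac d{ds}\frac s{\sinh s}\right|\approx0.10,$$
and the $m$-th term alone gives $\gamma_1/m^3$. The triangle inequality then yields $(2-\zeta(3))\gamma_1\le\gamma\le\zeta(3)\gamma_1$.

Smooth corrections of the kind studied in Ref. [2] add only $O(T)$ to $C$ in this range, so they are negligible beside the correction (22). Physically, the latter comes from a few long orbits along pairs of trap axes whose periods almost coincide. Its width is $\gamma k_B$ times the smaller of $\ln(\hbar\omega/k_BT)$ and $\ln(k_BT/\delta)$, to leading order. It is largest at $k_BT\sim\hbar\omega N^{-1/3}$, midway between the two scales on a logarithmic axis.

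*The scope of these statements should be kept in mind. All of them concern the grand canonical gas at fixed mean particle number. Eq. (22) describes an ensemble of traps, and we claim no such limit for one fixed trap. Its normalization grows only logarithmically, and we have not estimated how large $N$ must be for the Lorentzian shape to become accurate.*

In conclusion, we have determined when the specific heat of a harmonically trapped Fermi gas follows the linear law. The condition is $\lambda\to\infty$. It requires $k_BT\gg\hbar\omega$ in commensurate traps, reaches the level spacing exactly in badly approximable traps, and stops one power of $\ln N$ short of it in almost every trap. For random frequencies, the leading finite-number correction between the level spacing and the oscillator quantum follows the universal Lorentzian law (22).
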